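\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\hd}{\varkappa}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\spr}[2]{\langle #1, #2\rangle}

\title{\textbf{The Optimal Sample Density for Finding the Homotopy Type of Manifolds using Ellipsoids}}
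\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How sparse can a sample of a submanifold of~$\RR^n$ be, if the sample points and their tangent spaces are to determine the homotopy type? Let $\tau$ be the reach and $\hd$ the Hausdorff distance between the sample and the manifold. We prove that the threshold is $\hd/\tau = \sqrt{3/2} \approx 1.225$, in all positive dimensions and codimensions. Below it, ellipsoids around the sample points lead to a union of balls which deformation retracts to the manifold. Above it, manifolds with different homology can have the same data. The best bound stated previously was~$0.913$, by Kali\v{s}nik and Le\v{s}nik. We give a counterexample to their theorem at the upper end of its range, and prove a corrected version for every persistence parameter below~$\tau$. No proof relies on a computer.
\end{abstract}

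\section{Introduction}

Suppose that all we know about a submanifold $\M \subseteq \RR^n$ is a discrete sample $\Sa \subseteq \M$. To recover the topology of~$\M$, we need the Hausdorff distance~$\hd$ between $\Sa$ and~$\M$ to be small compared with the reach~$\tau$ of~$\M$. The larger the ratio $\hd/\tau$ that a method tolerates, the fewer points it needs.

Niyogi, Smale and Weinberger~\cite{NSW} showed that a union of balls around the sample points deformation retracts to~$\M$ when $\hd/\tau < \frac12\sqrt{3/5} \approx 0.387$. Attali et al.~\cite{Attali} raised this constant to $2-\sqrt2 \approx 0.586$ and proved that it is optimal for such unions.

One expects to do better if the tangent spaces at the sample points are known as well. For curves this was studied by Greengard and Stucchio~\cite{GS}. Breiding et al.~\cite{BKSW} and Canova et al.~\cite{Canova} compute persistent homology from ellipsoids which are elongated in the tangent directions. The work closest to ours is that of Kali\v{s}nik and Le\v{s}nik~\cite{KL}. They consider the union~$\E_p$ of the open ellipsoids around the sample points with normal semi-axes~$p$ and tangent semi-axes $\sqrt{\tau p+p^2}$. Their Theorem~6.1, whose proof is computer-assisted, states that $\E_p$ deformation retracts to~$\M$ if
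\begin{equation}\label{eq:KL}
0.5\tau \leq p \leq 0.96\tau \qquad\text{and}\qquad \hd^2 < 2p\big(\sqrt{\tau(p+2\tau)}-\tau\big) - 0.55\tau^2 .
\end{equation}
This allows $\hd/\tau$ up to about~$0.913$, the largest constant we know of in the literature. They suggest that the same ellipsoids should work up to $\sqrt{2(\sqrt3-1)} \approx 1.21$.

We determine the best constant that any method can achieve. By the \textbf{data} we mean the sample, the tangent spaces at its points, and the numbers $\tau$ and~$\hd$. Let $\F_a$ be the union of the open ellipsoids around the sample points with tangent semi-axes~$a$ and normal semi-axes $\sqrt{3/7}\,a$. Our main result, stated in full as Theorem~\ref{theorem:main}, is as follows.

\begin{unnumberedtheorem}
Let $0<m<n$. Let $\M$ be a non-empty properly embedded $m$-dimensional $\mathcal{C}^1$-submanifold of~$\RR^n$ without boundary, with reach at least~$\tau$. Let $\Sa \subseteq \M$ be locally finite, at Hausdorff distance at most~$\hd$ from~$\M$.
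\begin{enumerate}
\item If $\hd/\tau < \sqrt{3/2} \approx 1.225$, then $\M$ is a retract of~$\F_{3\tau/2}$, and from the data one can construct a union of balls which strongly deformation retracts to~$\M$.
\item If $\hd/\tau \leq \sqrt5/2 \approx 1.118$, then $H_*(\M)$ is isomorphic to the image of the map $H_*(\F_{4\tau/3}) \to H_*(\F_{3\tau/2})$.
\item If $\hd/\tau > \sqrt{3/2}$, then the data need not even determine the number of components of~$\M$.
\end{enumerate}
\end{unnumberedtheorem}

Without the tangent spaces, the threshold turns out to be exactly~$1$.

The deformation retraction in the first item does not start from~$\E_p$, and it cannot. For every~$p$ there is a sample with $\hd/\tau<0.895$ for which $\E_p$ has the wrong homology (Proposition~\ref{prop:counterexample}). So the suggested extension to~$1.21$ fails, and so does \cite[Theorem~6.1]{KL} itself at $p=0.96\tau$. Theorem~\ref{theorem:single} is a corrected version. It covers all $p \in (0,\tau)$ and allows $\hd/\tau$ up to $\sqrt{3/5}\approx 0.775$.

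Section~\ref{section:definitions} collects the facts on reach that we need. In Section~\ref{section:bounds} we trap the ellipsoids between $\M$ and its tubular neighbourhood, and extract homology from them. Section~\ref{section:retraction} builds the deformation retraction. Section~\ref{section:single} treats the unions~$\E_p$, and Section~\ref{section:optimality} contains the examples which prove optimality. We assemble the main theorem in Section~\ref{section:main} and list open questions in Section~\ref{section:discussion}.

\subsection*{Notation}

\begin{tabular}{rl}
$d$, $\B_r(x)$ & Euclidean distance, and the open ball of radius~$r$ around~$x$ \\
$\mathcal{A}_r$ & the open $r$-offset $\{x \mid d(x,\mathcal{A})<r\}$ of a set~$\mathcal{A}$ \\
$N_y$ & the normal space of~$\M$ at~$y$, as a linear subspace of~$\RR^n$ \\
$P_y$ & the orthogonal projection onto~$N_y$ \\
$\Sigma_y$ & the unit sphere around~$y$ in $y+N_y$ \\
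$\pr$ & the closest point projection to~$\M$ \\
$\E_p(s)$, $\F_a(s)$ & the ellipsoids around~$s$ whose unions over~$\Sa$ are $\E_p$ and $\F_a$ \\
$u_+$ & $\max\{u,0\}$
\end{tabular}

\section{General Definitions}\label{section:definitions}

Throughout, $\M$ and $\Sa$ are as in the theorem above. The \textbf{reach} of~$\M$ is the supremum of those~$r$ for which every point of~$\M_r$ has a unique closest point in~$\M$. All our statements are invariant under scaling, so we take $\tau=1$ unless stated otherwise. Since $\Sa$ is closed, every $y\in\M$ has some $s \in \Sa$ with $|y-s|\leq\hd$.

We use the following results of Federer~\cite[Theorems~4.8 and~4.18]{Federer}.
\begin{enumerate}
\item[(R1)] The map $\pr$ is defined and continuous on~$\M_1$, and $x-\pr(x) \in N_{\pr(x)}$.
\item[(R2)] If $y\in\M$, $\nu \in N_y$ is a unit vector and $0\leq t\leq 1$, then $d(y+t\nu,\M)=t$.
\item[(R3)] A properly embedded $\mathcal{C}^1$-submanifold has reach at least~$\tau$ if and only if all its points $y,y'$ satisfy $|P_y(y'-y)| \leq |y'-y|^2/(2\tau)$.
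\end{enumerate}
The inequality in~(R3) says that $y'$ avoids all open balls of radius~$\tau$ tangent to the manifold at~$y$. It is automatic when $|y'-y|\geq 2\tau$.

By (R2), the sphere $\Sigma_s$ is disjoint from~$\M_1$ for every $s \in \M$. The normal disc which it bounds meets~$\M$ only at~$s$, and does so transversally. Hence the mod~$2$ linking number of $\Sigma_s$ with~$\M$ is~$1$.

The next lemma and the idea of its proof are from~\cite[Lemma~2.5]{KL}.

\begin{lemma}\label{lemma:lens}
For all $s\in\M$ and $x\in\RR^n$,
\[ \big(1+d(x,\M)\big)^2 \leq \max_{c\in\Sigma_s}|x-c|^2 = 1+|x-s|^2+2\,|P_s(x-s)| . \]
\end{lemma}

\begin{proof}
The equality is a direct calculation. If the inequality fails, then every segment from~$x$ to a point $c\in\Sigma_s$ is shorter than $1+d(x,\M)$. Such a segment misses~$\M$, because a point of~$\M$ is at distance at least $d(x,\M)$ from~$x$ and at least~$1$ from~$c$. These segments contract~$\Sigma_s$ in $\RR^n\setminus\M$, which contradicts the value of the linking number.
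\end{proof}

To bound the reach in our examples we use a standard fact about curves.

\begin{lemma}\label{lemma:curve}
Let $\Gamma$ be a $\mathcal{C}^1$ plane curve consisting of two rays and finitely many segments and unit circle arcs. If any two of its oriented tangent directions differ by less than~$\pi/2$, then its reach is at least~$1$.
\end{lemma}

\begin{proof}
Over its tangent line at any point, $\Gamma$ is the graph of a function~$\varphi$ with $\varphi(0)=\varphi'(0)=0$. The curvature bound says that the sine of the angle of inclination is a $1$-Lipschitz function of the abscissa. Hence $|\varphi(u)|\leq 1-\sqrt{1-u^2}$ for $|u|\leq1$, so $\Gamma$ misses both open tangent unit discs. Now apply~(R3).
\end{proof}

\section{Calculating Bounds on the Ellipsoids}\label{section:bounds}

For $s\in\Sa$ define a norm by $\|v\|_s^2 = |v|^2+\frac43|P_sv|^2$. Then $\|v\|_s\leq\sqrt{7/3}\,|v|$, and
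\[ \F_a(s) = \{x\in\RR^n \mid \|x-s\|_s<a\}. \]
The factor $\frac43$ is chosen so that the following lemma applies up to the optimal density.

\begin{lemma}\label{lemma:sandwich}
If $\hd^2+\hd^4/3<a^2$, then $\M\subseteq\F_a\subseteq\M_r$, where $r=\sqrt{a^2+7/4}-1$. If $\hd<\sqrt{3/2}$, this applies to $a=3/2$, where $r=1$, and also to some $a<3/2$, where $r<1$.
\end{lemma}

\begin{proof}
If $y\in\M$ and $|y-s|\leq\hd$, then $\|y-s\|_s^2\leq\hd^2+\hd^4/3$ by~(R3). This gives the first inclusion. Since $2u\leq\frac43u^2+\frac34$ for all~$u$, Lemma~\ref{lemma:lens} gives
\[ (1+d(x,\M))^2\leq \tfrac74+\|x-s\|_s^2 , \]
and the second inclusion follows. Finally, $\hd^2+\hd^4/3=9/4$ when $\hd^2=3/2$.
\end{proof}

So $\pr$ retracts $\F_{3/2}$ to~$\M$ whenever $\hd<\sqrt{3/2}$. The union may still have homology which does not come from~$\M$, and we give two ways to discard it. The first is the familiar use of two scales in homology inference, as in~\cite{CEH}.

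\begin{proposition}\label{prop:two-scales}
If $\hd\leq\sqrt5/2$, then for every coefficient group the image of $H_*(\F_{4/3})\to H_*(\F_{3/2})$ is isomorphic to~$H_*(\M)$.
\end{proposition}

\begin{proof}
We have $\hd^2+\hd^4/3\leq85/48<16/9$, so $\M\subseteq\F_{4/3}\subseteq\F_{3/2}\subseteq\M_1$. Take $x\in\F_{4/3}(s)$ and write $x=y+t\nu$ with $y=\pr(x)$, a unit vector $\nu\in N_y$ and $0\leq t<1$. We claim that the segment from $y$ to~$x$ lies in~$\F_{3/2}$.

The function $u\mapsto\|y+u\nu-s\|_s^2$ is quadratic. Its leading coefficient is at most~$7/3$ and its minimum is less than~$16/9$. Hence the set where it is less than~$9/4$ is an interval $(u_-,u_+)$, containing~$t$, of length more than
\[ 2\sqrt{\tfrac37\big(\tfrac94-\tfrac{16}9\big)}>0.899 . \]
By (R2) we have $y+\nu\notin\M_1$. So $u_+\leq1$, and therefore $u_-<0.101$.

On the other hand, $y\in\F_{4/3}(s')$ for some $s'\in\Sa$. By the triangle inequality, $y+u\nu\in\F_{3/2}(s')$ for $0\leq u\leq\frac16\sqrt{3/7}$, and this number exceeds~$0.109$. The claim follows.

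Thus the inclusion $\F_{4/3}\hookrightarrow\F_{3/2}$ is homotopic to the composite $\F_{4/3}\xrightarrow{\pr}\M\hookrightarrow\F_{3/2}$. Since $\M$ is a retract of both unions, the first map is surjective on homology and the second is injective.
\end{proof}

The second way works at all densities below the threshold. It rests on the classical fact that a map of degree one to a closed manifold is injective on cohomology. (Poincar\'e duality is used for inference in a different way in~\cite{BMT}.)

For the rest of this section, $\M$ is compact, coefficients are in~$\ZZ_2$, and $\F=\F_{3/2}$. Call a class $c\in H_m(\F)$ \textbf{linked} if its linking number with~$\Sigma_s$ is~$1$ for every $s\in\Sa$. The set $\Ann(c)=\{u\in H^*(\F)\mid u\frown c=0\}$ is a homogeneous ideal. Both notions depend only on the data.

\begin{proposition}\label{prop:duality}
Let $\M$ be compact and $\hd<\sqrt{3/2}$. Then linked classes exist. If $c$ minimizes $\dim H^*(\F)/\Ann(c)$ among them, then $H^*(\F)/\Ann(c)\cong H^*(\M)$ as graded rings.
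\end{proposition}

\begin{proof}
Every component of~$\M$ contains a sample point. Indeed, the segment from $y \in \M$ to a sample point at distance less than~$2$ lies in~$\M_1$, and so projects to a path in~$\M$.

A class $c \in H_m(\F)$ is homologous in~$\M_1$ to $\pr_*c$. Its linking number with~$\Sigma_s$ is therefore the coefficient in~$\pr_*c$ of the component containing~$s$. So $c$ is linked exactly when $\pr_*c=[\M]$. In that case
\[ \pr_*(\pr^*v\frown c)=v\frown[\M] \qquad\text{for all } v\in H^*(\M). \]
By Poincar\'e duality, $\pr^*$ induces an injective ring homomorphism $H^*(\M)\to H^*(\F)/\Ann(c)$.

Let $i\colon\M\to\F$ be the inclusion. The class $c_0=i_*[\M]$ is linked. Since $u\frown c_0=i_*(i^*u\frown[\M])$, we have $\dim H^*(\F)/\Ann(c_0)\leq\dim H^*(\M)$. Hence for a minimizing~$c$ the injection above is bijective.
\end{proof}

The ellipsoids are convex, so by the nerve theorem~\cite[Corollary~4G.3]{Hatcher} these calculations can be carried out in the nerve of the cover.

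\section{Construction of the Deformation Retraction}\label{section:retraction}

In this section we assume only that we are given a set $\U\subseteq\RR^n$ and a number $r\in(0,1)$ with
\begin{equation}\label{eq:sandwich}
\M\subseteq\U\subseteq\M_r .
\end{equation}
Lemma~\ref{lemma:sandwich} provides such a set. We look for new points near~$\U$ which behave like a very dense sample of a set of large reach. They need not lie close to~$\M$, and yet they capture its homotopy type.

\subsection{Certified Sets}

Put
\[ \epsilon=\frac{1-r}5,\qquad R=r+3\epsilon=1-2\epsilon,\qquad \delta=\frac{\epsilon^3}{25}. \]
Let $\Lambda=(\delta/\sqrt n)\,\ZZ^n$, so that $\Lambda_\delta=\RR^n$, and let $\G=\Lambda\cap\U_\delta$.

\begin{definition}
A subset $\Z\subseteq\G$ is \textbf{certified} if
\begin{enumerate}
\item[(C1)] $\G\subseteq\Z_{R-\delta}$, and
\item[(C2)] for every $x\in\Z_R$, any two points of~$\Z$ closest to~$x$ are less than~$\epsilon$ apart.
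\end{enumerate}
\end{definition}

This definition does not mention~$\M$. Condition (C2) is close in spirit to the $\lambda$-medial axis of Chazal and Lieutier~\cite{CL}. It says that whenever $z,z'\in\Z$ are at least~$\epsilon$ apart, the intersection of their Voronoi cells misses~$\B_R(z)$. If $\U$ is bounded, then $\G$ is finite, and all certified sets can be found by a finite search.

\begin{lemma}\label{lemma:existence}
The set $\Z=\Lambda\cap\M_\delta$ is certified.
\end{lemma}

\begin{proof}
Clearly $\Z\subseteq\G$ and $\M\subseteq\Z_\delta$. Hence $\G\subseteq\M_{r+\delta}\subseteq\Z_{r+2\delta}\subseteq\Z_{R-\delta}$, which is~(C1).

Take $x\in\Z_R$. Then $t=d(x,\M)<R+\delta\leq1-\epsilon$. Put $y=\pr(x)$. Let $z\in\Z$ be closest to~$x$, and choose $y'\in\M$ with $|y'-z|<\delta$. We have $|x-z|<t+\delta$, so $|x-y'|<t+2\delta$. By (R1) and~(R3),
\[ |x-y'|^2=t^2+|y'-y|^2-2\spr{x-y}{y'-y}\geq t^2+(1-t)\,|y'-y|^2 . \]
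Therefore $\epsilon\,|y'-y|^2<4\delta(t+\delta)\leq4\delta$, that is, $|y'-y|<2\epsilon/5$. So every point of~$\Z$ closest to~$x$ lies in~$\B_{\epsilon/2}(y)$, which gives~(C2).
\end{proof}

\subsection{The Deformation Retraction}

\begin{proposition}\label{prop:certified}
For every certified set~$\Z$, the union of balls~$\Z_R$ contains~$\M$ and strongly deformation retracts to it.
\end{proposition}

\begin{proof}
By \eqref{eq:sandwich} and (C1) we have $\M\subseteq\G_\delta\subseteq\Z_R$ and $\Z\subseteq\M_{r+\delta}$. For $z\in\Z$ put
\[ O_z=\big\{x\in\B_R(z) \;\big|\; |x-z|<|x-z'| \text{ for all $z'\in\Z$ with $|z'-z|\geq\epsilon$}\big\}. \]
These sets are open and form a locally finite family. By (C2), a point $x\in\Z_R$ lies in~$O_z$ for each~$z$ closest to it, so they cover~$\Z_R$. If $O_z$ meets~$O_{z'}$, then $|z-z'|<\epsilon$. Choose a subordinate partition of unity $(f_z)_{z\in\Z}$ on~$\Z_R$ and define
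\[ f(x)=\sum_{z\in\Z}f_z(x)\,z . \]

Let $x\in\Z_R$ and pick $z$ with $f_z(x)>0$. By convexity of balls, $|f(x)-x|<R$ and $|f(x)-z|<\epsilon$. It follows that $d(f(x),\M)<r+\delta+\epsilon<1$. So $g=\pr\circ f\colon\Z_R\to\M$ is defined and continuous, and
\[ |g(x)-z|<r+\delta+2\epsilon\leq R . \]
Both $x$ and $g(x)$ thus lie in~$\B_R(z)$. The straight-line homotopy from the identity to~$g$ therefore stays in~$\Z_R$.

For $y\in\M$ the segment from $y$ to~$f(y)$ is shorter than~$1$, so it lies in~$\M_1$. Hence $(y,t)\mapsto\pr\big((1-t)y+tf(y)\big)$ is a homotopy in~$\M$ from the identity to~$g|_\M$.

We have shown that the inclusion $\M\hookrightarrow\Z_R$ is a homotopy equivalence. Both spaces are manifolds and $\M$ is closed in~$\Z_R$, so the pair has the homotopy extension property. By~\cite[Corollary~0.20]{Hatcher}, $\M$ is a strong deformation retract of~$\Z_R$.
\end{proof}

\section{Bounds for a Single Persistence Parameter}\label{section:single}

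We now ask when the union~$\E_p$ from~\cite{KL} has the right homotopy type by itself. Its ellipsoids are
\[ \E_p(s)=\{x\mid Q_s(x)<p+p^2\},\qquad\text{where } Q_s(x)=|x-s|^2+\tfrac1p\,|P_s(x-s)|^2 . \]
Since $2u\leq u^2/p+p$, every $x\in\E_p(s)$ satisfies
\begin{equation}\label{eq:inside}
\max_{c\in\Sigma_s}|x-c|<1+p .
\end{equation}
By Lemma~\ref{lemma:lens} it follows that $\E_p\subseteq\M_p$.

\subsection{The Normal Deformation Retraction}

We follow the plan used for balls in~\cite{NSW} and~\cite{Attali}. First we bound the height at which a normal ray can enter an ellipsoid. Then we cover everything below that height. For $0<p<1$ put
\[ t_p=1-\sqrt{\frac{1-p}{1+p}\,\big(p+p^2+\max\{1,2p\}\big)} . \]
The expression under the root lies strictly between $(1-p)^2$ and~$1$, so $0<t_p<p$.

\begin{lemma}\label{lemma:entry}
Let $y\in\M$, let $\nu\in N_y$ be a unit vector, and let $t_p<t<1$. If $y+t\nu\in\E_p(s)$, then $y+u\nu\in\E_p(s)$ for all $u\in[t_p,t]$.
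\end{lemma}

\begin{proof}
Place the origin at~$s$. Suppose that the claim fails. The function $u\mapsto Q_s(y+u\nu)$ is convex, so at some $u\in[t_p,t)$ it equals $p+p^2$ and has negative derivative. Put
\[ x=y+u\nu,\qquad \ell=1-u,\qquad \zeta=P_sx/p,\qquad g=x+\zeta . \]
Then $0<\ell\leq1-t_p$, and the sign of the derivative means that $\spr{\nu}{g}<0$.

The point $x+\ell\nu=y+\nu$ is at distance~$1$ from~$\M$. By Lemma~\ref{lemma:lens} there is a unit vector $\nu'\in N_s$ such that $v=x+\nu'$ satisfies $|v+\ell\nu|\geq2$. From $|x|^2=p+p^2-p|\zeta|^2$ we get
\begin{gather*}
|v|^2=1+p+p^2+2p\spr{\zeta}{\nu'}-p|\zeta|^2,\\
\spr{v}{g}=(1+p)\big(p+\spr{\zeta}{\nu'}\big),\qquad |g|^2=(1+p)\big(p+|\zeta|^2\big).
\end{gather*}
For $\gamma\geq p$ let $\mu=\frac{(1+\gamma)p}{\gamma(1+p)}$, so that $0<\mu\leq1$. Then
\begin{align*}
4\leq|v+\ell\nu|^2 &<|v|^2+2\ell\spr{\nu}{v-\mu g}+\ell^2\\
&\leq|v|^2+\gamma\,|v-\mu g|^2+(1+1/\gamma)\,\ell^2\\
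&=(1+\gamma)\Big(1+p-(1-\mu)\big(p^2+p|\zeta|^2\big)+\ell^2/\gamma\Big).
\end{align*}
Dropping the term with $|\zeta|^2$ and taking $\gamma=1$ and $\gamma=p$ gives, respectively,
\[ \ell^2>\frac{1-p}{1+p}\,(1+p+p^2)\qquad\text{and}\qquad\ell^2>\frac{1-p}{1+p}\,(3p+p^2). \]
Together these say that $\ell>1-t_p$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:cover}
Let $y\in\M$ and $s \in \Sa$ with $h=|y-s|^2/2\leq1$. For every unit vector $\nu\in N_y$ and every $t\geq0$,
\[ Q_s(y+t\nu)\leq 2h+t^2+\tfrac1p\big((t+h)^2+t\,(h+p-1)_+^2\big). \]
\end{lemma}

\begin{proof}
Place the origin at~$s$, and write $P=P_s$ and $b=\spr{y}{\nu}$. Then $|y+t\nu|^2=2h+t^2+2tb$, and $|Py|\leq h$ by~(R3). If $b\leq0$, the claim follows from $|P(y+t\nu)|\leq h+t$.

Let $b>0$. Lemma~\ref{lemma:lens}, applied to the point $y-\nu$, gives $|P(y-\nu)|\geq1-h+b$. Hence
\begin{align*}
|P(y+t\nu)|^2&=(1+t)\big(|Py|^2+t|P\nu|^2\big)-t\,|P(y-\nu)|^2\\
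&\leq(1+t)(h^2+t)-t(1-h+b)^2=(t+h)^2-tb\,(2-2h+b).
\end{align*}
So $Q_s(y+t\nu)\leq2h+t^2+\frac1p\big((t+h)^2+tb\,(2(h+p-1)-b)\big)$. It remains to maximize over $b>0$.
\end{proof}

\begin{theorem}\label{theorem:single}
Let $0<p<1$ and suppose that
\begin{equation}\label{eq:single}
\hd^2+t_p^2+\tfrac1p\Big(\big(t_p+\tfrac{\hd^2}2\big)^2+t_p\big(\tfrac{\hd^2}2+p-1\big)_+^2\Big)<p+p^2 .
\end{equation}
Then $(x,u)\mapsto(1-u)x+u\pr(x)$ is a strong deformation retraction from~$\E_p$ to~$\M$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:single} implies $\hd^2<2$. The bound in Lemma~\ref{lemma:cover} increases with $h$ and~$t$, so $\E_p$ contains every point at distance at most~$t_p$ from~$\M$. For $x\in\E_p$, Lemma~\ref{lemma:entry} shows that the rest of the segment from $x$ to~$\pr(x)$ lies in~$\E_p$ as well.
\end{proof}

Since $t_p<p$, condition \eqref{eq:single} holds for small~$\hd$ at every $p\in(0,1)$. At $p=0.8$ we have $t_p<0.42$, so for $\hd^2=3/5$ its left side is less than $1.43$, while its right side is~$1.44$. The table shows the bounds on~$\hd$, rounded down to two decimals.
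\begin{center}
\begin{tabular}{c|cccccccc}
$p$ & 0.1 & 0.3 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 0.96\\ \hline
proved in \eqref{eq:single} & 0.23 & 0.43 & 0.59 & 0.68 & 0.74 & 0.77 & 0.74 & 0.65\\
stated in \eqref{eq:KL} & -- & -- & 0.17 & 0.43 & 0.59 & 0.72 & 0.84 & 0.91
\end{tabular}
\end{center}
The last entry of the bottom row is too large, as we show next.

\subsection{A Counterexample}

\begin{proposition}\label{prop:counterexample}
For every $p>0$ there are a smooth enough ($\mathcal{C}^1$) properly embedded surface $\M\subseteq\RR^3$ of reach exactly~$1$ and a locally finite sample with $\hd<0.895$ such that $H_*(\E_p;\ZZ_2)\not\cong H_*(\M;\ZZ_2)$.
\end{proposition}

\begin{proof}
If $p>1$, take the unit sphere. Every ellipsoid contains its center, so $\E_p$ is contractible. From now on let $p\leq1$ and $a=\sqrt{p+p^2}$. We build a plane with a curved ridge, on which two ellipsoids meet in mid-air.

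\medskip\noindent\emph{The surface.}
Let $\phi=\arccos 0.9$ and $w=2\sin\phi$, so that $w^2=0.76$. In the $(\rho,\sigma)$-plane let $\Gamma$ be the following curve, symmetric about the $\rho$-axis. Its upper half runs from $(1,0)$ to $(1.1,w/2)$ on the unit circle around~$(2,0)$, then to $(1.2,w)$ on the unit circle around~$(0.2,w)$, and then up the line $\rho=1.2$. It is the graph $\rho=\varphi(\sigma)$ of an even $\mathcal{C}^1$ function, and it has reach~$1$ by Lemma~\ref{lemma:curve}. The centers of the unit discs tangent to its upper half all lie in the quadrant $\rho,\sigma\geq0$.

For $0<\alpha<\pi/2$ let $\K \subseteq \RR^3$ be the convex cone spanned by $e_\pm=(\cos\alpha,\pm\sin\alpha,0)$, let $\K^\circ$ be its polar cone, and let $e_0=(1,0,0)$. By Moreau's decomposition~\cite{Moreau}, each $x\in\RR^3$ is uniquely a sum of orthogonal vectors $x'\in\K$ and $x''\in\K^\circ$. The map $\Theta(x)=(|x'|,|x''|)$ is $1$-Lipschitz, because
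\[ |x-y|^2=|x'-y'|^2+|x''-y''|^2-2\spr{x'}{y''}-2\spr{y'}{x''} \]
and both scalar products are at most~$0$.

Let $\M=\Theta^{-1}(\Gamma)$. Its points are the $\varphi(\sigma)e+\sigma e'$ with $\sigma\geq0$ and orthonormal $e\in\K$, $e'\in\K^\circ$. It consists of a strip with two half-planes attached, so it is homeomorphic to~$\RR^2$. Near~$\M$ the function $|x'|-\varphi(|x''|)$ is $\mathcal{C}^1$ with gradient $e-\varphi'(\sigma)e'$. Thus $\M$ is a $\mathcal{C}^1$-surface, and its normals are those of the copy of~$\Gamma$ in the plane of $e$ and~$e'$. The centers of its tangent unit balls are mapped by~$\Theta$ to centers of tangent unit discs of~$\Gamma$, so they are at distance~$1$ from~$\M$. By (R3) the reach is at least~$1$, and the point $2e_0$ shows that it is not larger.

Call the part of~$\M$ with $\sigma\geq w$ the \emph{floor}. It is the complement of an open disc in~$\M$, and every point of~$\M$ is within $\sqrt{0.2^2+w^2}=\sqrt{0.8}$ of it. Let $\Sa_0$ be a locally finite subset of the floor whose Hausdorff distance from the floor is less than $\min\{p,10^{-4}\}$. Its ellipsoids cover the floor, and every sample containing~$\Sa_0$ has $\hd<0.895$.

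At a point $s=1.2e+\sigma e'$ of the floor, $e$ is normal and $e'$ is tangent. For $u\geq0$ we have
\begin{equation}\label{eq:floor}
\spr{s-ue_0}{e'}\geq w\qquad\text{and}\qquad\spr{s-ue_0}{e}\geq1.2-u .
\end{equation}
For $u<0$ we have $\spr{s-ue_0}{e}\geq1.2$.

If $a\leq w$, take $\Sa=\Sa_0$. Then $\E_p$ misses the line~$\RR e_0$, but it contains the boundary of the floor, which winds once around this line. Hence $H_1(\E_p;\ZZ_2)\neq0$, and we are done. So assume $a>w$, which implies $p>1/2$.

\medskip\noindent\emph{Two more sample points.}
Let $e'_\pm=(-\sin\alpha,\pm\cos\alpha,0)$ and $s_\pm=1.1e_\pm+\frac w2e'_\pm$, and take $\Sa=\Sa_0\cup\{s_+,s_-\}$. In the plane $x_3=0$ use tangent and normal coordinates at~$s_+$. They can be oriented so that
\begin{itemize}
\item the point $2e_+$ is $(0,-1)$ and the origin~$O$ of~$\RR^3$ is $(w,0.8)$,
\item the vector $e_0$ is $\big(\sin(\alpha-\phi),-\cos(\alpha-\phi)\big)$,
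\item the section of~$\E_p(s_+)$ is the centered ellipse with semi-axes $a$ and~$p$.
\end{itemize}
The point $O$ lies outside the closed ellipse, as $0.76/a^2+0.64/p^2\geq1.02$. For $\alpha=\phi$ the ray from~$O$ in the direction~$e_0$ meets the open ellipse, since $w<a$. For $\alpha=\pi/2$ it misses the closed ellipse, by~\eqref{eq:inside}. So for some $\alpha_0\in(\phi,\pi/2)$ it is tangent to the ellipse at a point $x=\ell e_0$. By symmetry, for $\alpha=\alpha_0$ the closures of $\E_p(s_+)$ and $\E_p(s_-)$ meet exactly in~$x$. We prove below that
\begin{equation}\label{eq:gap}
\ell<1.2-\eta,\qquad\text{where }\eta=p\sqrt{1-w^2/a^2}.
\end{equation}
This gives $w^2/a^2+(1.2-\ell)^2/p^2>1$. By~\eqref{eq:floor}, some ball around~$x$, independent of~$\alpha$, misses $\E_p(s)$ for all $s\in\Sa_0$.

Choose $\alpha$ slightly smaller than~$\alpha_0$. Then $\E_p(s_+)\cap\E_p(s_-)$ is non-empty and lies in this ball. So the nerve has an edge $s_+s_-$ which belongs to no triangle. The floor is connected, so $\Sa_0$ spans a connected subcomplex. Both $s_\pm$ are adjacent to it, being within $\sqrt{0.2}<0.45$ of the floor. The edge $s_+s_-$ therefore lies on a cycle which is not a boundary, and $H_1(\E_p;\ZZ_2)\neq0$.

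\medskip\noindent\emph{Proof of \eqref{eq:gap}.}
Rescale the two axes so that the ellipse becomes the unit circle. Then $O$ becomes $(\xi,\zeta)=(w/a,0.8/p)$ and $x$ becomes some $(\cos\theta,\sin\theta)$. With $\lambda=\sqrt{\xi^2+\zeta^2-1}$, tangency means that $(\xi,\zeta)=(\cos\theta,\sin\theta)+\lambda(-\sin\theta,\cos\theta)$. It follows that $\sin\theta=(1-\xi^2)/(\zeta+\lambda\xi)$ and
\[ \ell^2=\lambda^2(a^2\sin^2\theta+p^2\cos^2\theta)=(0.64-\eta^2)(1+k),\qquad\text{where } k=\frac{\sin^2\theta}p . \]
The quantities $\xi$, $\lambda$, $\sqrt p\,\xi$ and $\sqrt p\,\zeta$ decrease with~$p$, so $k$ and~$\eta$ increase. At $p=0.91$ we have $k=0.2489\ldots<\frac14$ and $\eta=0.6826\ldots$ At $p=1$ we have $k=0.4883\ldots<\frac12$.

For $p\leq0.91$, inequality \eqref{eq:gap} now follows from
\[ (1.2-\eta)^2-\tfrac54(0.64-\eta^2)=(1.5\eta-0.8)^2\geq0 . \]
For $p\geq0.91$ it follows from
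\[ (1.2-\eta)^2-\tfrac32(0.64-\eta^2)=2.5\eta^2-2.4\eta+0.48>0\qquad\text{for }\eta\geq0.68 . \qedhere \]
\end{proof}

\begin{remark}
For $p=0.96$ there is a simpler example, which is also compact. Rotate $\Gamma$ about the $x_3$-axis and close the resulting tube with two distant hemispheres. This gives a topological sphere of reach~$1$. Sample the part $|x_3|\geq w$ very densely, so that $\hd<0.895$, and add the points $s_\pm=(0.2,\pm\sqrt{0.96},0)$. Their closed ellipsoids touch at $x=(0.392,0,0)$. This point is bounded away from all other ellipsoids, since
\[ 0.76/1.8816+0.808^2/0.9216>1.11 . \]
Moving $s_\pm$ slightly towards each other creates a non-zero class in~$H_1(\E_p;\ZZ_2)$, although \eqref{eq:KL} holds.

The step of~\cite{KL} which fails is their Lemma~4.1: a point near~$x$ lies in two ellipsoids, but no ellipsoid contains both it and its projection. The proof of that lemma reduces to planar configurations, whereas here the sample points closest to~$\pr(x)$ lie outside the plane of $s_+$, $s_-$ and~$x$.
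\end{remark}

\section{Different Manifolds with the Same Data}\label{section:optimality}

Our examples are periodic patterns which are bent to close up and then rotated into higher dimensions. This plan resembles Bjerkevik's non-uniqueness examples for $\epsilon$-samples~\cite{Bjerkevik}.

\begin{proposition}\label{prop:curves}
There are properly embedded $\mathcal{C}^1$ plane curves $\M$ and~$\M'$ of reach at least~$1$, of which only $\M'$ is connected, with a common locally finite sample such that $\hd\leq\sqrt{3/2}$ for both, and such that their tangent lines agree at all sample points. If the tangent lines need not agree, then one can achieve $\hd\leq1$.
\end{proposition}

\begin{proof}
We start from a $\mathcal{C}^1$ curve~$\Gamma$ which is symmetric about the origin. It consists of the rays $\{L/4\}\times[h,\infty)$ and $\{-L/4\}\times(-\infty,-h]$, joined by an arc in the strip $|x_2|\leq h$. We need $\Gamma$ to have reach at least~$1$, and its translates $\Gamma^k=\Gamma+(kL,0)$, $k\in\ZZ$, to be at mutual distance at least~$2$. By (R3) their union then has reach at least~$1$. We specify $\Gamma$, $L$ and~$h$ below.

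Give the two rays of~$\Gamma^k$ the index~$k$. Reflect $\bigcup_k\Gamma^k$ in the line $x_1=L/4$. The reflected family has the same rays, but it joins the upper ray~$k$ to the lower ray~$k+1$. In both families, cut the rays at $|x_2|=h+2$. Then join the upper rays $2j$ and $2j+1$ by a semicircle for each~$j$, and do the same with the lower rays. The first family becomes a union~$\M$ of infinitely many closed curves. The second becomes a single curve~$\M'$.

Two points at distance less than~$2$ lie either both in the uncut family, or both on one U-shaped curve of reach $L/2\geq1$. By (R3), $\M$ and $\M'$ have reach at least~$1$. They coincide where $|x_2|\geq h$. We sample this common part periodically, at intervals of length at most~$1$, and include all its endpoints.

\medskip\noindent\emph{With tangent lines.}
Take $L=3$ and $h=\sqrt{15}/4$. Let the upper half of~$\Gamma$ run from the origin to $(3/4,h)$ on the unit circle around $(-1/4,h)$. This arc turns by $\arccos\frac14<\frac\pi2$, so Lemma~\ref{lemma:curve} applies.

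A point of~$\Gamma^0$ and a point of~$\Gamma^1$ differ by at least $9/4$ in the first coordinate, unless the former is on the upper half and the latter on the lower half. In that case they lie within~$1$ of the rays $\{-1/4\}\times[h,\infty)$ and $\{13/4\}\times(-\infty,-h]$, respectively. The distance between these rays is $\sqrt{49/4+15/4}=4$. So the translates are at least~$2$ apart.

Every point in the strip, on either curve, is within $\sqrt{9/16+15/16}=\sqrt{3/2}$ of the endpoint of a ray. All sample points are in the common part, where the tangent lines agree.

\medskip\noindent\emph{Without tangent lines.}
Take $L=2\sqrt2$. Let the upper half of~$\Gamma$ run straight from the origin to $v=(1/\sqrt2,1/\sqrt2)$. Then let it turn left by $\pi/4+\gamma$ and right by~$\gamma$ along unit arcs, where $2(1-\cos\gamma)=1-1/\sqrt2$. It ends on the line $x_1=L/4$ with a vertical tangent, and this defines~$h$.

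Since $\gamma<0.55$, Lemma~\ref{lemma:curve} applies. Moreover, $\Gamma$ is the graph of a $1$-Lipschitz function of~$x_2$, so the translates are at least $L/\sqrt2=2$ apart. The points $\pm v+(kL,0)$ lie on both $\M$ and~$\M'$, and we add them to the sample. Consecutive sample points in the strip are then joined by arcs of length $2$ or $\pi/4+2\gamma<2$. Hence $\hd\leq1$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $0<m<n$ and $\hd/\tau>\sqrt{3/2}$. There are compact $m$-dimensional $\mathcal{C}^1$-submanifolds of~$\RR^n$ without boundary, of reach exactly~$\tau$ and with different numbers of components, which have a common finite sample within Hausdorff distance~$\hd$ and the same tangent spaces at its points. If the tangent spaces need not agree, the same holds for $\hd/\tau>1$.
\end{proposition}

\begin{proof}
The curves and the sample of Proposition~\ref{prop:curves} lie in a horizontal strip and have period~$2L$. For a large integer~$N$ put $\varrho=NL/\pi$ and apply the map
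\[ \Phi(x_1,x_2)=(\varrho+x_2)\big(\cos(x_1/\varrho),\sin(x_1/\varrho)\big). \]
The image of~$\M$ consists of $N$ closed curves, and the image of~$\M'$ is one closed curve.

On the strip, $D\Phi$ is within $O(1/N)$ of an orthogonal map, and $D^2\Phi=O(1/N)$. Image points less than~$2$ apart have preimages less than~$3$ apart. By Taylor's formula, the images satisfy (R3) with some $\tau'=1-O(1/N)$, $\tau' \leq 1$. The Hausdorff distances grow by a factor of at most $1+O(1/N)$, and common tangent lines remain common.

If $m\geq2$, translate the picture into the half-plane $x_1\geq2$ and replace each curve~$\mathcal{C}$ by
\[ \{(v,x_2)\in\RR^m\times\RR\mid(|v|,x_2)\in\mathcal{C}\}. \]
A point at distance less than~$\tau'$ from this set has its closest points in its own meridian half-plane. So the reach is still at least~$\tau'$, and the number of components is unchanged. Replace each sample point by a finite and sufficiently dense subset of its orbit.

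Finally, add to both manifolds a distant, densely sampled $m$-sphere of radius~$\tau'$. Include $\RR^{m+1}$ in~$\RR^n$ and rescale by $\tau/\tau'$. For large~$N$ the result has all the required properties.
\end{proof}

\section{Main Theorem}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $0<m<n$ and $0<\tau<\infty$. Let $\M$ be a non-empty properly embedded $m$-dimensional $\mathcal{C}^1$-submanifold of~$\RR^n$ without boundary, with reach at least~$\tau$. Let $\Sa\subseteq\M$ be locally finite, at Hausdorff distance at most~$\hd$ from~$\M$.
\begin{enumerate}
\item Suppose $\hd/\tau<\sqrt{3/2}$. Then $\M$ is a retract of~$\F_{3\tau/2}$. The data determine a non-empty family of locally finite unions of balls, each of which strongly deformation retracts to~$\M$. In particular, $\M$ is homotopy equivalent to the nerve of each of these covers, and to every manifold with the same data. If $\M$ is compact, the family is found by a finite search, and the ring $H^*(\M;\ZZ_2)$ is also given by Proposition~\ref{prop:duality}.
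\item If $\hd/\tau\leq\sqrt5/2$, then for every coefficient group $H_*(\M)$ is isomorphic to the image of $H_*(\F_{4\tau/3})\to H_*(\F_{3\tau/2})$.
\item The constant $\sqrt{3/2}$ is optimal. For all $m$ and~$n$ and every larger ratio, the data need not determine~$H_0(\M)$, even for compact~$\M$. For non-compact plane curves this happens already at $\hd/\tau=\sqrt{3/2}$.
\item If the tangent spaces are omitted from the data, the statements about unions of balls in~(1) hold for $\hd/\tau<1$, and the constant~$1$ is optimal in the same sense.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $\tau=1$. By Lemma~\ref{lemma:sandwich}, the map $\pr$ retracts $\F_{3/2}$ to~$\M$. The same lemma gives $a<3/2$ and $r<1$, depending only on~$\hd$, for which $\U=\F_a$ satisfies~\eqref{eq:sandwich}. The certified sets~$\Z$ depend only on $\U$ and~$r$. At least one exists by Lemma~\ref{lemma:existence}, and each~$\Z_R$ strongly deformation retracts to~$\M$ by Proposition~\ref{prop:certified}. If $\M$ is compact, then $\G$ is finite. Together with the nerve theorem and Proposition~\ref{prop:duality}, this proves~(1).

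Item~(2) is Proposition~\ref{prop:two-scales}, and item~(3) follows from Propositions~\ref{prop:curves} and~\ref{prop:compact}. For~(4), take $\hd<r<1$ and $\U=\Sa_r$, and use the last statements of the same two propositions.
\end{proof}

\section{Discussion}\label{section:discussion}

Theorem~\ref{theorem:main} measures exactly what tangent spaces are worth: they raise the threshold for $\hd/\tau$ from~$1$ to~$\sqrt{3/2}$. The constant~$1$ does not conflict with the optimality of $2-\sqrt2$ in~\cite{Attali}, because our balls are not centered at the sample points.

Section~\ref{section:retraction} uses nothing but the inclusions~\eqref{eq:sandwich}. By \cite[Lemma~3.2]{KL} and~\eqref{eq:inside}, the set $\U=\E_p$ satisfies them on the whole range which leads to the constant~$1.21$. So on that range the homotopy type of~$\M$ can still be recovered from~$\E_p$, even though it need not be the homotopy type of~$\E_p$.

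Three questions remain open. First, we have not found the largest ratio $\hd/\tau$ for which some fixed~$p/\tau$ always gives $\E_p\simeq\M$. By Section~\ref{section:single} it lies between $0.774$ and~$0.895$.

Second, the search for a certified set and the minimization in Proposition~\ref{prop:duality} are exhaustive, and we do not propose them as practical algorithms. Proposition~\ref{prop:two-scales} needs only an ordinary persistence calculation, but we have proved it only up to~$1.118$. Is there an equally direct method which reaches~$\sqrt{3/2}$?

Third, we do not know whether two manifolds with the same data and $\hd/\tau<\sqrt{3/2}$ must be homeomorphic, or even isotopic.

\end{document}
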